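\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\sd}{sd}

\title[Probit with Partial Observability]{Global Identification of Multivariate Probit Models with Partial Observability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study probit models that record only whether several correlated threshold conditions all hold. For the bivariate model of Poirier (1980) with continuous regressors, we settle the question of global identification. The two indexes and their correlation are identified up to relabelling if and only if the response probability is not constant. One regressor on an arbitrarily short interval is enough, and no exclusion restriction is needed. For any number of equations, we give a condition on the indexes alone under which every nonsingular correlation matrix is identified. With up to five equations, it asks only that the indexes be nonconstant and pairwise nonproportional. The results carry over to almost every finite design of sufficient size, and to disequilibrium and Roy models with an unrecorded regime. In particular, a nonsingular normal vector of any dimension with distinct means and equal variances is determined, up to order, by the distribution of its maximum.
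\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many binary outcomes in economics are the joint product of decisions that are never seen separately. A worker holds a union job only if she seeks one and an employer picks her from the queue (Abowd and Farber, 1982). A violation enters the records only if it is both committed and detected (Feinstein, 1990). In such data a zero does not reveal which step failed. The standard tool for this situation is the bivariate probit model with partial observability of Poirier (1980).

To fix ideas, take the job queue. Let $X$ collect the characteristics of the worker, and let $\ell_1(X)$ and $\ell_2(X)$ be indexes for her decision and for the employer's. We observe $X$ and
\[
D=1\{\varepsilon_1\le \ell_1(X)\}\,1\{\varepsilon_2\le \ell_2(X)\},
\]
where $(\varepsilon_1,\varepsilon_2)$ is standard bivariate normal with correlation $\rho\in(-1,1)$ and is independent of $X$. All the information about the parameters is then contained in one function,
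\begin{equation}\label{eq:poirier}
\Pr(D=1\mid X=x)=\Phi_2(\ell_1(x),\ell_2(x);\rho).
\end{equation}
Exchanging the two indexes leaves \eqref{eq:poirier} unchanged. Poirier pointed out this labelling problem, and studied local identification by the information matrix criterion of Rothenberg (1971). That criterion cannot tell whether some other, distant parameter value generates the same data. The global question is difficult because neither marginal probability is observed, so neither index can be recovered in a first step.

We show that relabelling is the only ambiguity, unless both indexes are constant. The two equations may contain the same regressors, the regressors may have bounded support, and no parameter values need to be set aside as nongeneric.

\paragraph{\textbf{The model with many hurdles}} We also treat any number $m$ of threshold conditions, or hurdles:
\begin{equation}\label{eq:model}
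p(x):=\Pr(D=1\mid X=x)=\Phi_m(\ell_1(x),\ldots,\ell_m(x);R).
\end{equation}
Here $\Phi_m(\cdot;R)$ is the distribution function of $\varepsilon\sim N(0,R)$, and $R=(\rho_{ij})$ is an unrestricted positive definite correlation matrix. There may be far more hurdles than regressors, so the indexes cannot in general be moved one at a time. We prove that the model is nevertheless globally identified, for every $R$, if the indexes are nonconstant, are pairwise nonproportional, and avoid one explicit geometric coincidence. The coincidence cannot occur when $m\le5$. We do not know whether it can destroy identification when $m\ge6$.

The proof has two steps. First, the gradient of $p$ splits into one term for each hurdle, and we show that this splitting is unique. This identifies the indexes. Second, we represent each correlation $\rho_{ij}$ by an ellipse through $\ell_i$ and $\ell_j$. Splitting the gradient once more shows that two observationally equivalent models can disagree only around cycles of indexes on a common ellipse. We exclude such cycles by applying the triangle inequality at an extremal ellipse.

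This paper adds to the literature on partial observability, which includes the efficiency comparisons of Meng and Schmidt (1985) and the multivariate extension of Poirier (2014). Global results for related probit models use data on the separate decisions. Examples are Han and Vytlacil (2017), who rely on an excluded regressor, and a recent study of sequential probit models (arXiv:2612.27537), which recovers the correlations by moving the regressors along unbounded rays. We are not aware of an earlier global theorem for \eqref{eq:poirier} or \eqref{eq:model} with unknown correlations that dispenses with both exclusion restrictions and large support.

A parallel literature asks whether the minimum of a normal vector determines its distribution. The question arose from models of markets in disequilibrium (Maddala and Nelson, 1974; Anderson and Ghurye, 1977). The bivariate case was treated by Basu and Ghosh (1978) and Gilliland and Hannan (1980). Results in higher dimensions, such as those of Dai and Mukherjea (2001) and Davis and Mukherjea (2007), restrict the correlations. Our conditions involve only the means and variances.

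Finally, our tools have precedents outside econometrics. The recursive differentiation of normal probabilities is classical; see Plackett (1954) and Koyama and Takemura (2015). The uniqueness of the splitting adapts the standard proof that iterated integrals are linearly independent (Chen, 1977; Deneufch\^atel, Duchamp, Minh and Solomon, 2011), together with Liouville's argument that the normal distribution function is not elementary (Rosenlicht, 1972). We prove the versions that we need.

\paragraph{\textbf{Outline}} Section \ref{sec:id} gives the gradient representation and the two identification theorems. Section \ref{sec:app} applies them to models with an unrecorded regime and to finite designs. Section \ref{sec:concl} concludes. The proofs are in Appendices \ref{app:id} and \ref{app:app}.

\section{Gradient Representation and Identification}\label{sec:id}

Let $\cP$ be the vector space of real polynomials on $\R^d$. All indexes are taken from $\cP$, which covers linear specifications as well as powers and interactions. We write $\phi$ and $\Phi$ for the standard normal density and distribution function, and set $\Phi_0:=1$.

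\begin{assumption}[Support]\label{ass:supp}
The support of $X$ contains a nonempty open subset of $\R^d$.
\end{assumption}

Two models are \emph{observationally equivalent} if their response probabilities agree on the support of $X$. The function $\Phi_m(z;R)$ is real analytic in $(z,R)$. Under Assumption \ref{ass:supp}, equivalent models therefore have the same $p$ on all of $\R^d$. A \emph{relabelling} applies one permutation to the indexes and to the rows and columns of $R$.

\subsection{Gradient Representation of the Response Probability}

For $i\ne j$, define the conditional index
\[
\ell_{j|i}:=\frac{\ell_j-\rho_{ij}\ell_i}{\sqrt{1-\rho_{ij}^2}}\in\cP,
\]
and the conditional probabilities
\begin{align*}
p_i(x)&:=\Pr\big(\varepsilon_k\le\ell_k(x)\text{ for all }k\ne i\mid \varepsilon_i=\ell_i(x)\big),\\
p_{ij}(x)&:=\Pr\big(\varepsilon_k\le\ell_k(x)\text{ for all }k\ne i,j\mid \varepsilon_i=\ell_i(x),\ \varepsilon_j=\ell_j(x)\big).
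\end{align*}
Both are strictly positive, and $p_{ij}=p_{ji}$. Let $\cO$ be the linear span of the functions $x\mapsto\Phi_k(\lambda_1(x),\ldots,\lambda_k(x);C)$, where $k\ge0$, $\lambda_1,\ldots,\lambda_k\in\cP$, and $C$ is a positive definite correlation matrix.

\begin{lemma}[Gradient Representation and Its Uniqueness]\label{lem:grad}
\leavevmode
\begin{enumerate}
\item The functions $p$, $p_i$ and $p_{ij}$ belong to $\cO$, and
\begin{equation}\label{eq:grad}
\nabla p=\sum_i p_i\,\phi(\ell_i)\nabla\ell_i,\qquad
\nabla p_i=\sum_{j\ne i}p_{ij}\,\phi(\ell_{j|i})\nabla\ell_{j|i}.
\end{equation}
\item Let $\lambda_1,\ldots,\lambda_r\in\cP$ be nonconstant, with $\lambda_a\ne\pm\lambda_b$ for $a\ne b$. If $G_1,\ldots,G_r\in\cO$ and
\[
\sum_{a=1}^r G_a\,\phi(\lambda_a)\nabla\lambda_a=0\quad\text{on }\R^d,
\]
then $G_1=\cdots=G_r=0$.
\end{enumerate}
\end{lemma}

In either sum in \eqref{eq:grad}, the terms with a constant index vanish, and the terms with index $\lambda$ or $-\lambda$ combine into a single term $G\,\phi(\lambda)\nabla\lambda$. We call $G$ the \emph{coefficient of $\lambda$}. The coefficient of $-\lambda$ is then $-G$. Part (2) says that these coefficients depend only on the function being differentiated, and not on the model that produced it.

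\subsection{Identification with Two Hurdles}

The first main result is a complete description of Poirier's model.

\begin{theorem}[Identification with Two Hurdles]\label{thm:two}
Suppose that $m=2$ and Assumption \ref{ass:supp} holds. The following statements are equivalent:
\begin{enumerate}
\item the response probability $p$ is not constant;
\item at least one of $\ell_1$ and $\ell_2$ is not constant;
\item the only two-hurdle models observationally equivalent to $(\ell_1,\ell_2,\rho)$ are $(\ell_1,\ell_2,\rho)$ and $(\ell_2,\ell_1,\rho)$.
\end{enumerate}
\end{theorem}

Statement (1) concerns only observed variables. The theorem includes equal, opposite and proportional indexes, and the case where one decision does not respond to the regressors at all. An exclusion restriction is thus needed, at most, to say which index belongs to which decision maker.

\begin{remark}[Discrete Regressors]
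Let $\ell_i=a_i+b_i'W+c_i'Z$, where $Z$ takes finitely many values that do not lie in a hyperplane, and $W$ satisfies Assumption \ref{ass:supp} given each value of $Z$. If $b_1\ne b_2$, Theorem \ref{thm:two} identifies $\rho$ and the unordered pair of indexes in each cell. The slopes match the labels across cells, so the whole model is identified up to relabelling. The condition $b_1\ne b_2$ cannot simply be dropped. If it fails and $Z$ is binary, one can exchange the indexes in one cell only.
\end{remark}

\subsection{Identification with Many Hurdles}

A \emph{plane} is a two-dimensional linear subspace of $\cP$. An \emph{ellipse} $E$ is the unit circle of an inner product on a plane, and $\|\cdot\|_E$ denotes the corresponding norm. We call an ellipse \emph{crowded} if it contains four or more of the indexes $\ell_1,\ldots,\ell_m$.

\begin{assumption}[Indexes]\label{ass:index}
\leavevmode
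\begin{enumerate}
\item Relevance: no index is constant.
\item Distinctness: no two indexes are proportional.
\item Position: each plane contains at most one crowded ellipse.
\end{enumerate}
\end{assumption}

The assumption places no restriction on $R$. Distinctness takes the intercepts into account: for example, $x$ and $1+x$ are not proportional. It can therefore hold with a single regressor and any $m$.

Position excludes only a double coincidence. A quadratic form on a plane is determined by its values at three pairwise nonproportional vectors. Under Distinctness, two different ellipses in a plane thus share at most two indexes, and two crowded ellipses require at least six. Hence Position holds whenever no six indexes lie in a common plane, and in particular whenever $m\le5$.

\begin{theorem}[Identification with Many Hurdles]\label{thm:many}
Suppose that Assumptions \ref{ass:supp} and \ref{ass:index} hold, and let $R$ be any positive definite correlation matrix. Every model with at most $m$ hurdles that is observationally equivalent to $(\ell_1,\ldots,\ell_m,R)$ is a relabelling of it.
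\end{theorem}

The competing model is not required to satisfy Assumption \ref{ass:index}. The theorem also identifies $m$, as the smallest number of hurdles that can reproduce $p$.

\begin{remark}[The Role of Position]
Let $\ell_i=u\cos\theta_i+v\sin\theta_i$, where $u,v\in\cP$ and $\theta_1<\theta_2<\theta_3<\theta_4<\theta_1+\pi$. Put $B_{ij}:=\Phi_2(\ell_i,\ell_j;\cos(\theta_j-\theta_i))$. Then
\[
B_{13}+B_{24}=B_{14}+B_{23},
\]
because the same identity holds almost everywhere for the indicators of the corresponding planar wedges. Contributions of different pairs can therefore cancel on a crowded ellipse. This is the obstacle that Position removes from our proof. The identity does not itself show that identification can fail.
\end{remark}

\section{Unrecorded Regimes and Finite Designs}\label{sec:app}

\subsection{Disequilibrium and Roy Models}

Consider latent outcomes
\[
Y_i^*=\mu_i(X)+\sigma_i\varepsilon_i,\qquad i=1,\ldots,m,
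\]
where $\mu_i\in\cP$, $\sigma_i>0$, and $\varepsilon\sim N(0,R)$ is independent of $X$. We observe $X$ and $Y=\max_iY_i^*$, but not the regime that attains the maximum. This is a normal Roy model in which wages are recorded and sectors are not. Changing signs gives the disequilibrium model $Y=\min_iY_i^*$. We allow $d=0$, meaning that there are no regressors and the $\mu_i$ are numbers.

\begin{corollary}[Identification from the Maximum]\label{cor:max}
Suppose that $d=0$ or Assumption \ref{ass:supp} holds, and that the polynomials $\mu_1,\ldots,\mu_m$ are distinct. Suppose also that one of the following holds:
\begin{enumerate}
\item no six of the $\mu_i$ lie on an affine line in $\cP$, as is always the case if $m\le5$;
\item $\sigma_1=\cdots=\sigma_m$;
\item $d=0$, and at most one strictly convex quadratic function has four or more of the points $(\mu_i,\sigma_i^2)$ on its graph.
\end{enumerate}
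Then, for every positive definite $R$, the distribution of $(Y,X)$ determines $(\mu_i,\sigma_i)_{i\le m}$ and $R$ up to relabelling, among all models with $m$ regimes.
\end{corollary}

\subsection{Finitely Many Values of the Regressors}

Suppose now that $\ell_i(x)=\beta_i'T(x)$, where $T$ is a known vector of $q$ linearly independent polynomials. The model has $r:=mq+m(m-1)/2$ parameters, and continuous variation can be replaced by $2r+1$ support points.

\begin{corollary}[Finite Designs]\label{cor:finite}
For Lebesgue almost every $(x_1,\ldots,x_{2r+1})\in(\R^d)^{2r+1}$, the probabilities $p(x_1),\ldots,p(x_{2r+1})$ determine $(\beta_1,\ldots,\beta_m,R)$ up to relabelling, simultaneously at all parameter values that satisfy Assumption \ref{ass:index}. If $m=2$, the same holds at all parameter values with a nonconstant index.
\end{corollary}

For example, Poirier's model with intercepts and one common regressor has five parameters. Almost any eleven values of that regressor suffice.

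\section{Conclusion}\label{sec:concl}

With continuous regressors, the bivariate probit model with partial observability is globally identified up to relabelling whenever the regressors affect the outcome at all. With more hurdles, a condition on the indexes alone identifies every nonsingular correlation matrix. We leave open whether Position can be dropped when $m\ge6$, and we do not treat constant or proportional indexes when $m\ge3$. The results rest on normality, and they do not say how precisely the parameters can be estimated from regressors with a narrow range.

\appendix

\section{Proofs of Results in Section \ref{sec:id}}\label{app:id}

\subsection{Proof of Lemma \ref{lem:grad}}

The standardized residuals $(\varepsilon_j-\rho_{ij}\varepsilon_i)/(1-\rho_{ij}^2)^{1/2}$, $j\ne i$, are independent of $\varepsilon_i$ and have a positive definite correlation matrix $R_{|i}$. Hence
\[
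p_i=\Phi_{m-1}\big((\ell_{j|i})_{j\ne i};R_{|i}\big)\in\cO.
\]
The partial derivative of $\Phi_m(z;R)$ in $z_i$ is $\phi(z_i)\Pr(\varepsilon_k\le z_k\text{ for all }k\ne i\mid\varepsilon_i=z_i)$. The chain rule gives the first formula in \eqref{eq:grad}. Applying the same argument to $p_i$ gives the second formula and shows that $p_{ij}\in\cO$. This proves part (1).

For part (2), we first work with functions of one real variable $t$. In the rest of this proof, primes denote derivatives. Let $\Gamma$ be the additive group of polynomials in $t$ that vanish at zero. Let $K$ be the field of meromorphic functions generated over $\R(t)$ by the functions $e^\gamma$, $\gamma\in\Gamma$. It is closed under differentiation and contains $\phi(\lambda)\lambda'$ for every polynomial $\lambda$. Call a finite family of polynomials \emph{reduced} if its members are nonconstant and no two are equal up to sign.

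\paragraph{\textbf{Step 1}} \emph{If $(\lambda_a)$ is reduced, $c_a\in\R$, and $\sum_ac_a\phi(\lambda_a)\lambda_a'=h'$ for some $h\in K$, then every $c_a$ is zero.}

The functions $e^\gamma$, $\gamma\in\Gamma$, are linearly independent over $\R(t)$, as one sees by comparing their growth at $+\infty$. Thus $K$ is the fraction field of the group ring $\R(t)[\Gamma]$. Order $\Gamma$ by the sign of the leading coefficient. The formal series $\sum_\gamma g_\gamma e^\gamma$ with $g_\gamma\in\R(t)$ and well-ordered support form a field, the Hahn field (see Neumann, 1949). It contains the group ring, and hence a copy of $K$. The map
\[
\sum_\gamma g_\gamma e^\gamma\mapsto\sum_\gamma(g_\gamma'+\gamma'g_\gamma)e^\gamma
\]
is a derivation of this field. It agrees with differentiation on the group ring, and so on $K$.

Write $\phi(\lambda_a)=\phi(\lambda_a(0))e^{\gamma_a}$, where $\gamma_a:=-(\lambda_a^2-\lambda_a(0)^2)/2$. The $\gamma_a$ are distinct. Indeed, for $a\ne b$ both factors of $(\lambda_a-\lambda_b)(\lambda_a+\lambda_b)$ are nonzero and at least one is nonconstant, so the product is nonconstant. Let $g\in\R(t)$ be the coefficient of $e^{\gamma_a}$ in the series of $h$. Then
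\[
g'-\lambda_a\lambda_a'g=c_a\phi(\lambda_a(0))\lambda_a'.
\]
At a complex pole of $g$, the left side would have a pole. So $g$ is a polynomial. If $g\ne0$, the left side has degree at least $2\deg\lambda_a-1$, which exceeds $\deg\lambda_a'$. Hence $g=0$ and $c_a=0$.

\paragraph{\textbf{Step 2}} Put $\cG_{-1}:=\{0\}$. For $k\ge0$, let $\cG_k$ be the space of real analytic functions on $\R$ whose derivative is a finite sum of terms $\phi(\lambda)\lambda'H$, with $\lambda$ a polynomial and $H\in\cG_{k-1}$. By collecting terms, we can take the polynomials in such a sum to form a reduced family. The spaces $\cG_k$ increase with $k$, and $\cG_0=\R$. Let $K\cG_k$ be the $K$-linear span of $\cG_k$. It is closed under differentiation, and differentiation maps $\cG_k$ into $K\cG_{k-1}$.

We claim that \emph{elements of $\cG_k$ that are linearly independent over $\R$ are linearly independent over $K$.} This is clear for $k=0$. Suppose that it holds for $k-1$ and fails for $k$. Extend a basis of $\cG_{k-1}$ to a basis of $\cG_k$. There is a nontrivial $K$-linear relation among the basis elements, and it must involve some outside $\cG_{k-1}$. So there are $F_1,\ldots,F_N\in\cG_k$, linearly independent over $\R$ modulo $\cG_{k-1}$, and nonzero $u_1,\ldots,u_N\in K$ such that
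\[
F:=\sum_{j=1}^Nu_jF_j\in K\cG_{k-1}.
\]
Choose such a relation with $N\ge1$ minimal, and divide so that $u_1=1$. Differentiating gives $\sum_{j\ge2}u_j'F_j\in K\cG_{k-1}$. By minimality, all $u_j'$ vanish, so the $u_j$ are real constants. Therefore $F\in\cG_k\setminus\cG_{k-1}$.

Let $(H_b)$ be a basis of $\cG_{k-1}$ that extends a basis of $\cG_{k-2}$. Since $F\in K\cG_{k-1}$, we can write $F=\sum_bv_bH_b$ with $v_b\in K$. Since $F\in\cG_k$, we can also write
\begin{equation}\label{eq:Fprime}
F'=\sum_a\phi(\lambda_a)\lambda_a'\sum_bc_{ab}H_b,
\end{equation}
with $(\lambda_a)$ reduced and $c_{ab}\in\R$. All these sums are finite. Now $F'-\sum_bv_b'H_b\in K\cG_{k-2}$, and the $H_b$ are linearly independent over $K$ by the induction hypothesis. Comparing coefficients gives
\[
v_b'=\sum_ac_{ab}\phi(\lambda_a)\lambda_a'\qquad\text{whenever }H_b\notin\cG_{k-2}.
\]
By Step 1, all these $c_{ab}$ vanish. Then \eqref{eq:Fprime} shows that $F\in\cG_{k-1}$. This contradiction proves the claim.

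\paragraph{\textbf{Step 3}} Suppose that $d=1$. By part (1) and induction on $k$, each function $\Phi_k(\lambda_1,\ldots,\lambda_k;C)$ lies in $\cG_k$. The functions $G_a$ in part (2) therefore lie in a common $\cG_k$. Expand them as $G_a=\sum_bc_{ab}H_b$ in a basis of that space. Step 2 gives $\sum_ac_{ab}\phi(\lambda_a)\lambda_a'=0$ for each $b$. Step 1 with $h=0$ gives $c_{ab}=0$. Hence every $G_a$ is zero.

For general $d$, fix $x\in\R^d$. Choose $v\in\R^d$ such that $\lambda_a(x+v)\ne\lambda_a(x)$ for all $a$, and $\lambda_a(x+v)\ne\pm\lambda_b(x+v)$ for all $a\ne b$. This only requires $v$ to avoid the zeros of finitely many nonzero polynomials. The polynomials $t\mapsto\lambda_a(x+tv)$ then form a reduced family. Take the inner product of the assumed identity with $v$, and restrict it to the line $x+tv$. The case $d=1$ gives $G_a(x)=0$ for all $a$. \qed

\subsection{Proof of Theorem \ref{thm:two}}

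If both indexes are constant, so is $p$. Its value equals $\Phi_2(a,b;0)=\Phi(a)\Phi(b)$ for a continuum of pairs $(a,b)$. Thus (1) and (3) both fail when (2) fails.

Assume (2), and put $\kappa:=\sqrt{(1-\rho)/(1+\rho)}$, which determines $\rho$. After relabelling if necessary, $\ell_1$ is nonconstant and exactly one of the following cases holds. In each case we list the nonzero coefficients in $\nabla p$, up to the sign of the index.
\begin{enumerate}
\item[(a)] $\ell_2$ is nonconstant and $\ell_2\ne\pm\ell_1$. The coefficients of $\ell_1$ and $\ell_2$ are $\Phi(\ell_{2|1})$ and $\Phi(\ell_{1|2})$.
\item[(b)] $\ell_2$ is constant. The coefficient of $\ell_1$ is $\Phi(\ell_{2|1})$.
\item[(c)] $\ell_2=\ell_1$. The coefficient of $\ell_1$ is $2\Phi(\kappa\ell_1)$.
\item[(d)] $\ell_2=-\ell_1$. The coefficient of $\ell_1$ is $1-2\Phi(\ell_1/\kappa)$.
\end{enumerate}
Some coefficient is nonzero in every case, so Lemma \ref{lem:grad}(2) gives (1). Any equivalent model therefore also falls under one of (a)--(d), and has the same coefficients. It remains to recover the parameters from them.

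Case (a) is the only one with two nonzero coefficients. Their positivity fixes the signs of $\ell_1$ and $\ell_2$. Inverting $\Phi$ gives $\ell_{2|1}$ and $\ell_{1|2}$. Since
\[
\ell_{2|1}+\ell_{1|2}=\kappa(\ell_1+\ell_2)
\]
and $\ell_1+\ell_2\ne0$, this determines $\kappa$.

In the other cases there is one nonzero coefficient $G$, which is known up to sign. Apply Lemma \ref{lem:grad}(2) to $\nabla G$. Its coefficients are $0$ or $\pm1$ in case (b), while one of them is $\pm2$ in cases (c) and (d). So case (b) is distinguished from the other two. Next, suppose that
\[
2\Phi(\lambda)=\pm\big(1-2\Phi(\tilde\lambda)\big)
\]
for nonconstant $\lambda,\tilde\lambda\in\cP$. Changing the sign of $\tilde\lambda$ if necessary, we may write the right side as $2\Phi(\tilde\lambda)-1$. Comparing gradients by Lemma \ref{lem:grad}(2) gives $\tilde\lambda=\lambda$, and hence $0=-1$. So cases (c) and (d) are distinguished as well.

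In cases (b) and (c), positivity of the coefficient fixes the sign of $\ell_1$. In case (b), we then know $\ell_{2|1}=(\ell_2-\rho\ell_1)/\sqrt{1-\rho^2}$. Since $1$ and $\ell_1$ are linearly independent, this gives $\rho$ and the constant $\ell_2$. In case (c), the coefficient gives $\kappa$. In case (d), the two choices of sign for $\ell_1$ are the two labellings, and either choice gives the same $\kappa$. This proves (3). \qed

\subsection{Proof of Theorem \ref{thm:many}}

Mark the objects of the competing model with a tilde, so that $\tilde p=p$ on $\R^d$.

\paragraph{\textbf{Step 1: The indexes}} By Relevance and Distinctness, the coefficient of $\ell_i$ in $\nabla p$ is $p_i>0$. By Lemma \ref{lem:grad}(2), each of the $m$ disjoint sets $\{\ell_i,-\ell_i\}$ contains an index of the competing model. That model therefore has exactly $m$ indexes, and after relabelling $\tilde\ell_i=\pm\ell_i$. The coefficient of $\ell_i$ in $\nabla\tilde p$ is $\pm\tilde p_i$, with the same sign. Since $\tilde p_i>0$,
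\begin{equation}\label{eq:first}
\tilde\ell_i=\ell_i,\qquad\tilde p_i=p_i,\qquad i=1,\ldots,m.
\end{equation}

\paragraph{\textbf{Step 2: Correlations as ellipses}} For $i\ne j$, let $E_{ij}$ be the ellipse in the plane spanned by $\ell_i$ and $\ell_j$ that is defined by
\begin{equation}\label{eq:ellipse}
\|a\ell_i+b\ell_j\|_{E_{ij}}^2:=\mathrm{Var}(a\varepsilon_i+b\varepsilon_j)=a^2+b^2+2ab\rho_{ij}.
\end{equation}
Define $\tilde E_{ij}$ in the same way from $\tilde\rho_{ij}$. Both ellipses contain $\ell_i$ and $\ell_j$. Call the pair $\{i,j\}$ \emph{discordant} if $\rho_{ij}\ne\tilde\rho_{ij}$, or equivalently if $E_{ij}\ne\tilde E_{ij}$. We must show that no pair is discordant.

Fix an ellipse $E$ and an orientation of its plane, and let $N(E):=\{i:\ell_i\in E\}$. For distinct $i,j\in N(E)$, let $\eta_{ij}=-\eta_{ji}\in\{-1,1\}$ be the orientation of the basis $(\ell_i,\ell_j)$, and define
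\[
c_{ij}:=\eta_{ij}\big(p_{ij}1\{E_{ij}=E\}-\tilde p_{ij}1\{\tilde E_{ij}=E\}\big).
\]
These functions satisfy $c_{ij}=-c_{ji}$. We claim that
\begin{equation}\label{eq:flow}
\sum_{j\in N(E)\setminus\{i\}}c_{ij}=0\qquad\text{for every }i\in N(E).
\end{equation}

Let $\ell_i^\perp$ be the rotation of $\ell_i$ through a positive right angle in the inner product of $E$. By \eqref{eq:ellipse}, the pair $(\ell_i,\ell_{j|i})$ is an orthonormal basis for the inner product of $E_{ij}$. Hence, for any $j\ne i$, we have $\ell_{j|i}=\pm\ell_i^\perp$ if and only if $E_{ij}=E$. In that case $j\in N(E)$ and $\ell_{j|i}=\eta_{ij}\ell_i^\perp$. The same holds in the competing model. If $\ell_i^\perp$ is nonconstant, then \eqref{eq:grad} shows that the sum in \eqref{eq:flow} is the coefficient of $\ell_i^\perp$ in $\nabla p_i-\nabla\tilde p_i$. It vanishes by \eqref{eq:first} and Lemma \ref{lem:grad}(2).

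At most one of the $\ell_i^\perp$ is constant, because they are pairwise nonproportional. By antisymmetry, the sums in \eqref{eq:flow} add up to zero over $i\in N(E)$. So \eqref{eq:flow} also holds for the exceptional $i$, if there is one.

Now suppose that $E$ is one of the two ellipses of a discordant pair $\{i,j\}$. Exactly one of the indicators in $c_{ij}$ equals one, so $c_{ij}\ne0$. By \eqref{eq:flow}, the set $N(E)$ has at least three elements. If $N(E)=\{i,j,k\}$, then \eqref{eq:flow} gives $c_{ij}=c_{jk}=c_{ki}\ne0$. We have proved the following statement.
\begin{itemize}
\item[$(*)$] If $E$ is an ellipse of a discordant pair and is not crowded, then $N(E)$ has exactly three elements, and $E\in\{E_{ab},\tilde E_{ab}\}$ for each of the three pairs $\{a,b\}\subset N(E)$.
\end{itemize}

\paragraph{\textbf{Step 3: An extremal ellipse}} Suppose that a discordant pair exists, and let $\Pi$ be the plane spanned by its indexes. From now on we consider only indexes that lie in $\Pi$. Let $\cE$ be the finite, nonempty set of ellipses $E_{ij}$ and $\tilde E_{ij}$ of the discordant pairs among them.

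We choose a vector $w\in\Pi$ that is not a multiple of any index. If no member of $\cE$ is crowded, any such $w$ will do. Otherwise, by Position, exactly one member $E_0$ is crowded. It is an ellipse of some discordant pair $\{i,j\}$. Let $E_1\in\cE$ be the other ellipse of that pair. By \eqref{eq:ellipse},
\[
\|a\ell_i+b\ell_j\|_{E_1}^2-\|a\ell_i+b\ell_j\|_{E_0}^2=\pm2ab(\rho_{ij}-\tilde\rho_{ij}),
\]
which is positive on an open set of pairs $(a,b)$. We can therefore choose $w$ so that $\|w\|_{E_1}>\|w\|_{E_0}$.

Let $E$ maximize $\|w\|_E$ over $\cE$, and put $s:=\|w\|_E$. By the choice of $w$, the ellipse $E$ is not crowded. So $(*)$ applies to it.

\paragraph{\textbf{Step 4: The triangle inequality}} Complete $w$ to a basis $(v,w)$ of $\Pi$. Each index in $\Pi$ has the form $\ell_a=\alpha_a(v+t_aw)$ with $\alpha_a\ne0$, and the $t_a$ are distinct by Distinctness. Put $V_a:=\varepsilon_a/\alpha_a$. Since $\ell_a/\alpha_a-\ell_b/\alpha_b=(t_a-t_b)w$, equation \eqref{eq:ellipse} gives
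\[
|t_a-t_b|\,\|w\|_{E_{ab}}=\sd(V_a-V_b),
\]
where $\sd$ denotes the standard deviation.

Write $N(E)=\{i,j,k\}$ with $t_i<t_j<t_k$. By $(*)$, we have $E_{ik}=E$ or $\tilde E_{ik}=E$. The two models play symmetric roles after \eqref{eq:first}, so assume the former. Because $R$ is nonsingular, $V_i-V_j$ and $V_j-V_k$ are linearly independent. The triangle inequality for standard deviations is therefore strict:
\[
(t_k-t_i)\,s<(t_j-t_i)\,\|w\|_{E_{ij}}+(t_k-t_j)\,\|w\|_{E_{jk}}.
\]
Hence $\|w\|_{E_{ab}}>s$ for $\{a,b\}=\{i,j\}$ or for $\{a,b\}=\{j,k\}$. By the maximality of $s$, this pair is not discordant. So $\tilde E_{ab}=E_{ab}\ne E$, which contradicts $(*)$.

No pair is discordant, and $\tilde R=R$. \qed

\section{Proofs of Results in Section \ref{sec:app}}\label{app:app}

\subsection{Proof of Corollary \ref{cor:max}}

The function $(y,x)\mapsto\Pr(Y\le y\mid X=x)$ has the form \eqref{eq:model}, with indexes
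\[
\ell_i(y,x)=\frac{y-\mu_i(x)}{\sigma_i}.
\]
It is known on a set with nonempty interior in $\R^{1+d}$. Each index is nonconstant and determines $(\mu_i,\sigma_i)$. No two indexes are proportional, because the $\mu_i$ are distinct. By Theorem \ref{thm:many}, it suffices to check Position.

A plane that contains two indexes has a basis $(y-\mu_0,\nu)$, where $\mu_0$ and $\nu\ne0$ are polynomials in $x$. It contains $\ell_i$ if and only if $\mu_i=\mu_0+t_i\nu$ for some $t_i\in\R$. Under (1), no plane contains six indexes, so Position holds.

An ellipse $E$ in this plane contains $\ell_i$ if and only if
\[
\sigma_i^2=q_E(t_i),\qquad\text{where}\quad q_E(t):=\|y-\mu_0-t\nu\|_E^2.
\]
The function $q_E$ is a strictly convex quadratic, and it determines $E$. It takes each value at most twice, so under (2) no ellipse is crowded. Under (3) there is only one plane, and we can take $\mu_0=0$ and $\nu=1$. Then $t_i=\mu_i$, and at most one ellipse is crowded. \qed

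\subsection{Proof of Corollary \ref{cor:finite}}

We use the following case of the main theorem of Sontag (2002). Let $\Theta\subset\R^r$ be open, and let $g:\Theta\times\R^d\to\R$ be real analytic. Then, for Lebesgue almost every $(x_1,\ldots,x_{2r+1})$, any $\theta,\tilde\theta\in\Theta$ with $g(\theta,x_n)=g(\tilde\theta,x_n)$ for $n=1,\ldots,2r+1$ satisfy $g(\theta,\cdot)=g(\tilde\theta,\cdot)$ on $\R^d$.

Take $\theta=(\beta_1,\ldots,\beta_m,(\rho_{ij})_{i<j})$, which ranges over an open subset of $\R^r$, and let $g(\theta,x)$ be the response probability. For almost every design, two parameter values that agree on the design have the same $p$ on $\R^d$. Theorems \ref{thm:two} and \ref{thm:many} then give the result. \qed

\end{document}
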